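\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\HH}{\mathbb H}
\newcommand{\DD}{\mathbb D}
\newcommand{\tU}{\widetilde U}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}
\newcommand{\tp}{\widetilde p}
\newcommand{\tq}{\widetilde q}
\newcommand{\tth}{\widetilde\theta}
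\newcommand{\bq}{\widetilde{\mathbf q}}
\newcommand{\bM}{\overline M}
\newcommand{\bG}{\overline G}
\newcommand{\bc}{\mathbf c}
\newcommand{\sM}{\mathsf M}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title[Contact waves of arbitrary strength]{Asymptotics toward viscous contact waves of arbitrary strength for the Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Landau equation with Coulomb interactions in one space dimension, for initial data connecting two Maxwellians with equal pressure and bulk velocity. The known stability theorems for the corresponding viscous contact wave require the two temperatures to be close and the perturbation to have a Gaussian velocity tail. We remove both restrictions. For any two positive temperatures, once the wave has spread to a sufficiently large width, it attracts all nearby data in a space with polynomial velocity weights and no velocity derivatives. For localized perturbations, with no zero-mass condition, the convergence takes place at the sharp rate $t^{-1/2}$. The kinetic estimates rest on the weight
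$$
\big(M+s\jx^{-2n}\big)^{-1},
$$
where $M$ is the local Maxwellian of the solution and $s>0$ is small, so that no global reference Maxwellian is needed. In the fluid estimates, the smallness of the wave is replaced by the scaling symmetry of its profile and by the escape of sound from the contact layer.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Formulation of the problem}
We consider the Landau equation with slab symmetry,
\begin{equation}\label{landau}
\partial_tF+\xi_1\partial_xF=Q(F,F),\qquad t>0,\quad x\in\R,\quad \xi\in\R^3,
\end{equation}
for a particle distribution $F(t,x,\xi)\ge0$. For Coulomb interactions,
$$
Q(f,h)=\nabla_\xi\cdot\big\{(\phi*f)\nabla_\xi h-(\phi*\nabla_\xi f)h\big\},\qquad
\phi(\xi)=\frac1{|\xi|}\Big(I-\frac{\xi\otimes\xi}{|\xi|^2}\Big).
$$
We take the gas constant equal to one. The specific volume, velocity and temperature $U=(v,u,\theta)$ of $F$ are defined by requiring that
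$$
M=M_U:=\frac1{v(2\pi\theta)^{3/2}}\exp\Big(-\frac{|\xi-u|^2}{2\theta}\Big)
$$
have the same integrals as $F$ against $1,\xi,|\xi|^2$. The pressure is $p=\theta/v$.

Let $y$ be the Lagrangian coordinate, $dy=v^{-1}(dx-u_1dt)$. In the variables $(t,y)$ the Cauchy problem for \eqref{landau} reads
\begin{equation}\label{lag}
\cT F=Q(F,F),\quad F(0)=F_0,\qquad\text{where}\quad \cT=\partial_t+(\xi_1-u_1)D,\quad D=\frac1v\partial_y .
\end{equation}
We suppose that $F_0$ tends, as $y\to\pm\infty$, to two Maxwellians with the same velocity and pressure. A Galilean transformation and the scaling $F\mapsto\lambda F(\lambda t,\lambda x,\xi)$ reduce the far fields to
$$
U_\pm=(\theta_\pm,0,\theta_\pm),\qquad \theta_\pm>0 .
$$
The heat conductivity of \eqref{landau} is $\kappa_0\theta^{5/2}$, with the constant $\kappa_0>0$ given in \eqref{transport}. Put $a(\theta)=\frac25\kappa_0\theta^{3/2}$.

\begin{definition}\label{def}
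For $T\ge1$ let $\tau=T+t$ and $\zeta=y/\sqrt\tau$. Let $\Theta=\Theta(\zeta)$ be the self-similar solution of
\begin{equation}\label{diffusion}
\Theta_t=(a(\Theta)\Theta_y)_y,\qquad \Theta(\pm\infty)=\theta_\pm .
\end{equation}
The viscous contact wave of initial width $\sqrt T$ is
$$
\bM=M_{\bar U},\qquad \bar U=(\Theta,\bar u,\Theta),\qquad \bar u=(a(\Theta)\Theta_y,0,0).
$$
\end{definition}

Up to normalization, $T=1$ gives the wave studied by Duan, Yang and Yu \cite{DYY}. A change of $T$ only moves the origin of time. Our aim is to prove stability with no condition on the strength $\delta=|\theta_+-\theta_-|$.

\subsection{Weight, norm and main result}
Let $\jx=(1+|\xi|^2)^{1/2}$. For $n\in\R$ set
$$
|f|_n^2=\int\jx^{2n}f^2\,d\xi,\qquad
|f|_{\sigma,n}^2=\int\jx^{2n-3}\big(f^2+|\nabla_\xi f|^2+|\xi\times\nabla_\xi f|^2\big)\,d\xi .
$$
Their $L^2(\R_y)$ norms are written $\|f\|_n$ and $\|f\|_{\sigma,n}$. Note that $|f|_{n-3/2}\le|f|_{\sigma,n}$. The energy and dissipation spaces are given by
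$$
\|f\|_{\HH_k}^2=\sum_{j=0}^2\|\partial_y^jf\|_{k-j}^2,\qquad
\|f\|_{\DD_k}^2=\sum_{j=0}^2\|\partial_y^jf\|_{\sigma,k-j}^2 .
$$
A solution of \eqref{lag} will mean a distributional solution such that, on bounded time intervals, $F-\bM\in C_t\HH_k\cap L^2_t\DD_k$ and $v,\theta$ lie between positive constants.

\begin{theorem}\label{main}
Let $k\ge17$ and let $\Lambda>1$ be arbitrary. There are positive constants $T_*,\varepsilon_*,C$, depending only on $k$ and $\Lambda$, such that the following holds for all $\theta_\pm\in[\Lambda^{-1},\Lambda]$ and all $T\ge T_*$.

\smallskip\noindent{\rm(a)} If $F_0\ge0$ and $\varepsilon:=\|F_0-\bM(0)\|_{\HH_k}\le\varepsilon_*$, then \eqref{lag} has a unique global solution. It is nonnegative, and
\begin{equation}\label{resa}
\sup_{t\ge0}\|F-\bM\|_{\HH_k}\le C(\varepsilon+T^{-1/4}),\qquad
\lim_{t\to\infty}\,\sup_{y\in\R}|F-\bM|_{k-3}=0 .
\end{equation}

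\noindent{\rm(b)} If in addition
\begin{equation}\label{localized}
\varepsilon+\|y(F_0-\bM(0))\|_4\le T^{-3/4},
\end{equation}
then, for all $t\ge0$,
\begin{equation}\label{resb}
\|F-\bM\|_{k-3}\le C(T+t)^{-1/4},\qquad \sup_{y\in\R}|F-\bM|_{k-3}\le C(T+t)^{-1/2}.
\end{equation}
\end{theorem}

\begin{remark}
Let $\bM^1$ be the wave with $T=1$. By \eqref{gauss} below, $\sup_y|\bM-\bM^1|_k\le C\delta T(1+t)^{-1}$. Hence the solution also converges to $\bM^1$, at the rate $t^{-1/2}$ in case (b). For $T=T_*$, the difference $\bM(0)-\bM^1(0)$ is $O(\delta)$ in both norms in \eqref{localized}. Thus weak waves need no condition on the width, and sufficiently small data in the sense of \cite{DYY} are admissible in (a).
\end{remark}

\begin{remark}
The exponent $1/2$ cannot be improved if $\theta_+\ne\theta_-$. For small $y_0\neq0$, both $\bM(0,y)$ and $\bM(0,y+y_0)$ are admissible data in (b), and the two solutions are translates of each other. Since $\sup_y|\bM(t,y+y_0)-\bM(t,y)|_0\ge c|y_0|\tau^{-1/2}$ for large $t$, they cannot both approach $\bM$ at the rate $o(t^{-1/2})$.
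\end{remark}

\subsection{Relevant literature}
The coercivity of the linearized Landau operator was studied by Degond and Lemou \cite{DL} and by Guo \cite{Guo}, who obtained global solutions near a global Maxwellian. Perturbations with polynomial tails were treated on the torus by Carrapatoso and Mischler \cite{CM}, following Gualdani, Mischler and Mouhot \cite{GMM}. Duan and Li \cite{DuanLi} used Caflisch's decomposition \cite{Caf} to allow such tails for the non-cutoff Boltzmann equation near small-amplitude Euler flows.

For the compressible Navier--Stokes equations, the stability of weak viscous contact waves goes back to \cite{HMS,HMX,HXY,HLM}. The optimal rate was found by Liu, Wang and Xu \cite{LWX}, and Li and Liu \cite{LL} recently extended it to large perturbations of weak waves. Zheng \cite{Zheng} considered strong waves in a free boundary problem. The device of choosing a wide profile has been used for large perturbations; see the account of Hong's work in \cite{LL}. It is closely related to the diffusive and low Mach number limits in \cite{HWWY,JLM}. In \cite{JLM} the result is global in time for a small temperature difference and local in time for a large one. For the cutoff Boltzmann equation, weak contact waves are treated in \cite{HY,HXY}, and their superposition with other waves in \cite{WY}.

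Two papers are closest to ours. Duan, Yang and Yu \cite{DYY} proved the stability of weak contact waves for \eqref{lag}, without a rate. Duan, Huang, Li and Xu \cite{DHLX} obtained the optimal rate $t^{-1/2}$ for weak planar waves on $\R\times\mathbb T^2$. Both assume that $\delta$ is small. Both also divide the perturbation by the square root of a global Maxwellian whose temperature lies between $\frac12\max\theta_\pm$ and $\min\theta_\pm$. No such temperature exists once the ratio of the far-field temperatures exceeds two.

As far as we know, Theorem \ref{main} is the first stability result for contact waves of arbitrary strength for the Landau or Boltzmann equation. The polynomial tails appear to be new for weak Landau contact waves as well. Our conclusions are in polynomial norms, and we do not address the propagation of Gaussian weights or the transverse variables of \cite{DHLX}. We also make no claim about strong waves of small initial width.

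\subsection{Key points of the proof}
We use the macro-micro decomposition of \cite{LY,LYY}. From \cite{HXY,DY,DYY} we take the subtraction of a microscopic profile, the representation of the fluxes by Burnett functions, and the use of the full equation at the highest order. The differences are as follows.

First, the natural weight $1/M$ is unusable, because its transport derivative carries a factor $|\xi|^3$. We replace it by
\begin{equation}\label{weight}
w_{n,s}=\big(M+s\jx^{-2n}\big)^{-1},\qquad 0<s\le1,
\end{equation}
whose transport derivative decays rapidly in $\xi$. With $\varphi=w_{n,s}h$ one has $h=M\varphi+s\jx^{-2n}\varphi$. This is a splitting in the spirit of \cite{Caf,GMM}, but it is algebraic and requires no coupled system. The same test function $\varphi$ gives the classical coercivity on the first piece and a G\aa rding inequality on the second, with a total defect $O(s)$; see Lemma \ref{key}. We differentiate with $D$, which commutes with $\cT$. This removes the need for the time-dependent exponential weight of \cite{DYY}.

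Second, the usual entropy estimate leaves the term $\int\Theta_y^2|U-\bar U|^2dy$. It scales like the dissipation, so a large width does not make it small. We estimate the thermal and acoustic parts separately. For the thermal part we use the potential temperature $\theta p^{-2/5}$, corrected by the velocity. This variable and a related correction are used for weak Navier--Stokes waves in \cite{LL}. The scaling argument of B\'enilan and Crandall \cite{BC} gives a solution $N=\Theta+\frac32\tau\Theta_t$ of the linearization of \eqref{diffusion}, which is uniformly positive for every strength. We use $1/N$ as a weight, as in the general relative entropy method \cite{MMP}, and combine it with the heat kernel idea of \cite{HLM}. The acoustic part is controlled by a multiplier of Morawetz type. This multiplier has size $\tau^{-1/2}$, so a large multiple of it can be added to the energy.

For the rate we use anti-derivatives, as in \cite{HMX,HXY}, and trade velocity weights for time decay, as in \cite{SG,DHLX}. The anti-derivative energy may be allowed to grow like $\tau^{1/2}$. The one term that is neither small nor acoustic produces a growth of at most $\tau^{3/10}$, whatever the strength.

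\subsection{Organization of the paper}
Section \ref{s2} recalls the decomposition and the profile. Sections \ref{s3} and \ref{s4} contain the macroscopic and the velocity-weighted estimates. Theorem \ref{main} is proved in Section \ref{s5}. The appendix, Section \ref{s6}, contains the auxiliary lemmas and does not depend on Sections \ref{s3}--\ref{s5}.

\medskip\noindent{\it Notations.}
Constants $c,C$, and those implied by $\lesssim$, $\approx$ and $O(\cdot)$, depend only on $k$ and $\Lambda$, and never on $T$ or $t$. A constant $C_s$ may also depend on $s$. The norm of $L^2(\R_y)$ is $\|\cdot\|$, and an integral without a differential is taken over $y\in\R$. If $f$ is a Schwartz function of $\xi$, then $f=O(b(t,y))$ means that every Schwartz seminorm of $f$ is $O(b)$.

\section{Preliminaries}\label{s2}

\subsection{Macro-micro decomposition}
In Eulerian coordinates $\cT=\partial_t+\xi_1\partial_x$, $D=\partial_x$ and $v\,dy=dx$. Consequently
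\begin{equation}\label{commute}
D\cT=\cT D,\qquad \ddt\int fv=\int(\cT f)v .
\end{equation}
Write $F=M+G$ and $L_Mh=Q(M,h)+Q(h,M)$. Let $P_0h$ be the element of $\ker L_M=\operatorname{span}\{M,\xi M,|\xi|^2M\}$ with the same integrals as $h$ against $1,\xi,|\xi|^2$, and let $P_1=I-P_0$. We call $h$ microscopic if these five integrals vanish. Thus $G$ and its derivatives in $(t,y)$ are microscopic.

Put $\bc=(\xi-u)/\sqrt\theta$, $\sM=M_{(1,0,1)}$ and
$$
\psi_i(\bc)=\bc_1\bc_i-\tfrac13\delta_{1i}|\bc|^2\quad(i=1,2,3),\qquad \psi_4(\bc)=\tfrac12\bc_1(|\bc|^2-5).
$$
Let $\sM\Gamma_i$ be the microscopic solution of $L_\sM(\sM\Gamma_i)=-\sM\psi_i$; see Subsection \ref{burnett}. By reflection symmetry and coercivity,
\begin{equation}\label{transport}
\Big(\int\Gamma_i\psi_j\sM\,d\bc\Big)_{1\le i,j\le4}=\operatorname{diag}(\mu_1,\mu_2,\mu_3,\kappa_0)=:\mathsf K
\end{equation}
with positive diagonal entries. A change of variables gives
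\begin{equation}\label{scaling}
L_M\big(M\Gamma_i(\bc)\big)=-v^{-1}\theta^{-3/2}M\psi_i(\bc).
\end{equation}
Define the fluxes $\mathbf q=(\Sigma_1,\Sigma_2,\Sigma_3,q)=\mathbf q[G]$ by
$$
\Sigma_i=-\theta\int\psi_i(\bc)G\,d\xi,\qquad q=-\theta^{3/2}\int\psi_4(\bc)G\,d\xi .
$$
Applying $P_0$ and $P_1$ to \eqref{lag}, one finds
\begin{gather}
v_t=u_{1y},\qquad u_t+p_ye_1=\Sigma_y,\qquad \tfrac32\theta_t+pu_{1y}=q_y+\Sigma\cdot u_y,\label{fluid}\\
\cT G=L_MG+Q(G,G)+P_0(\xi_1DG)-M\Big\{\sum_{i=1}^3\psi_iDu_i+\theta^{-1/2}\psi_4D\theta\Big\}.\label{micro}
\end{gather}
For the pressure and the potential temperature $\vartheta=\theta p^{-2/5}=\theta^{3/5}v^{2/5}$, it follows that
\begin{equation}\label{pz}
\tfrac32vp_t+\tfrac52pu_{1y}=q_y+\Sigma\cdot u_y,\qquad \tfrac52\vartheta_t=p^{-2/5}(q_y+\Sigma\cdot u_y).
\end{equation}

\subsection{Viscous contact waves}
For any $\theta_\pm>0$, the equation $(a(\Theta)\Theta')'=-\frac\zeta2\Theta'$ has a unique positive solution with $\Theta(\pm\infty)=\theta_\pm$; see \cite{vDP}. Write $\bar a=a(\Theta)$. Since
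$$
\bar a\Theta'(\zeta)=(\bar a\Theta')(0)\exp\Big(-\int_0^\zeta\frac{r\,dr}{2a(\Theta(r))}\Big),
$$
the profile is monotone, and uniformly for $\theta_\pm\in[\Lambda^{-1},\Lambda]$,
\begin{equation}\label{gauss}
|\Theta(\zeta)-\theta_\pm|+|\Theta^{(j)}(\zeta)|\le C_j\delta e^{-c\zeta^2}\qquad(\pm\zeta\ge0,\ j\ge1).
\end{equation}
Let $\omega=\tau^{-1/2}(1+\zeta^2)^{-1}$. Then $\|\omega\|\approx\tau^{-1/4}$, $\|\omega^2\|\approx\tau^{-3/4}$, and
\begin{equation}\label{profile}
|\partial_t^i\partial_y^j\Theta|\lesssim\omega^{2i+j}\quad(i+j\ge1),\qquad
|\partial_t^i\partial_y^j\bar u|\lesssim\omega^{2i+j+1},\qquad \bar u_{1y}=\Theta_t .
\end{equation}

\begin{lemma}\label{positive}
One has $\zeta\Theta'\le\frac25\Theta$. The function $N=\Theta+\frac32\tau\Theta_t=\Theta-\frac34\zeta\Theta'$ satisfies $\frac7{10}\Theta\le N\le C$ and $N_t=(\bar aN)_{yy}$.
\end{lemma}

\begin{proof}
The function $f=\Theta^{5/2}$ satisfies $f''=-c\zeta\Theta'$ with $c>0$. Hence $(f-\zeta f')'=c\zeta^2\Theta'$ has one sign. Since $f-\zeta f'$ has positive limits at $\pm\infty$, it is positive. This is the first claim, and the bounds on $N$ follow. Next, $(\bar a\Theta)_y=\frac52\bar a\Theta_y$ and $\Theta_{tt}=(\bar a\Theta_t)_{yy}$. Therefore $(\bar aN)_{yy}=\frac52\Theta_t+\frac32\tau\Theta_{tt}=N_t$.
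\end{proof}

\section{Macroscopic energy estimates}\label{s3}

\subsection{Reformulated system}
Set
\begin{gather*}
\tU=(\tv,\tu,\tth)=U-\bar U,\qquad \tp=p-1,\qquad z=\vartheta-\Theta,\\
\bG=-\theta\,\Theta_y\Gamma_4(\bc)M,\qquad g=G-\bG,\qquad \tq=q-\tfrac52\bar u_1,\qquad\bq=(\Sigma,\tq).
\end{gather*}
Error terms will be measured pointwise in $(t,y)$ by
$$
d_1=|\tU_{yy}|+|Dg|_{10}+|D^2g|_{10},\qquad
d=d_1+|\tU_y|+\omega|(\tp,z,\tu_1)|+|g|_{10}+\omega^2,
$$
and by the function of time
$$
\beta=\tau^{-1/2}+\|\tU\|_{L^\infty}+\sup_y|g|_{10}+\|\tU_y\|+\|d_1\| .
$$
For $l\in\{k,k-\frac32,k-3\}$, so that $l\ge14$, define
\begin{align*}
\cE^h_l&=\|\tU_y\|_{H^1}^2+\sum_{j=1}^2\|D^jg\|_{l-j}^2,&\cE_l&=\cE^h_l+\|\tU\|^2+\|g\|_l^2,\\
\cD^h_l&=\|\tU_{yy}\|^2+\sum_{j=1}^2\|D^jg\|_{\sigma,l-j}^2,&\cD_l&=\cD^h_l+\|d\|^2+\|g\|_{\sigma,l}^2 .
\end{align*}
In this section and the next, $F$ is a solution on a time interval on which
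\begin{equation}\label{apriori}
\cE_k\le\varepsilon_0^2,\qquad T^{-1/8}\le\varepsilon_0,
\end{equation}
where $\varepsilon_0=\varepsilon_0(k,\Lambda)$ is small. Then $U$ stays in a fixed compact set of states with $v,\theta>0$, and $|(\tv,\tth)|\approx|(\tp,z)|$. The definitions and the inequality $\|f\|_{L^\infty}^2\le2\|f\|\|f_y\|$ give
\begin{equation}\label{sizes}
\begin{gathered}
\|d_1\|^2\lesssim\min(\cE_l^h,\cD_l^h),\qquad \tau^{-3/2}\lesssim\|d\|^2\lesssim\cE_l+\tau^{-3/2},\\
\beta^2\lesssim\tau^{-1}+\cE_l^{1/2}\big(\|\tU_y\|+\|d_1\|\big)\lesssim\varepsilon_0^2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{pointwise}
The following pointwise bounds hold:
\begin{gather}
|U_y|+|U_t|+|G|_{10}+|DG|_{10}\lesssim\beta,\label{p1}\\
|u_y|+|p_y|+|U_t|+|U_y|^2+|U_{yy}|+|U_{ty}|+|G|_{10}^2+|DG|_{10}\lesssim d,\label{p2}\\
|\bq|\lesssim d,\qquad |\partial_y^j\bq|\lesssim|D^jg|_{10}+\beta d\quad(j=1,2),\label{p3}\\
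\bG=O(\omega),\quad D\bG=O(\omega^2+\beta d),\quad \bG_t,\,D^2\bG,\,D\cT\bG,\,D^2\cT\bM=O(\beta d).\label{p4}
\end{gather}
For any fixed smooth function $f$ of the state,
\begin{equation}\label{p5}
(f(U)-f(\bar U))_{yy}=f'(\bar U)\tU_{yy}+O(\beta d).
\end{equation}
\end{lemma}

\begin{proof}
We have $|\bar U_y|\lesssim\omega\le\beta$, $|\bar u_y|+|\bar U_{yy}|\lesssim\omega^2\le d$, and $|\tU_y|+|Dg|_{10}\lesssim\beta$. Together with $\tp=(\tth-\tv)/v$, this gives the bounds on the $y$-derivatives of $U$ and $p$. The remainder in \eqref{p5} is at most $C|\tU|(|\tU_{yy}|+\omega^2)+C(\omega+|\tU_y|)|\tU_y|$.

The function $\bG$ is $\Theta_y$ times a Schwartz function depending smoothly on $U$. This gives the bounds on $\bG,D\bG,G,DG$. By \eqref{transport},
$$
\bq=\mathbf q[g]+\big(0,0,0,\tfrac52(p\,a(\theta)-\bar a)\Theta_y\big).
$$
Differentiating yields \eqref{p3} and $|\mathbf q_y|\lesssim\beta$. The bounds on $U_t$ and $U_{ty}$ now follow from \eqref{fluid}. By the chain rule, each of the last four functions in \eqref{p4} is
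$$
O\big(\omega^3+\omega^2|U_y|+\omega(|U_t|+|U_y|^2+|U_{yy}|+|U_{ty}|)\big)=O(\beta d).
$$
This proves the lemma.
\end{proof}

From \eqref{fluid}, \eqref{pz} and \eqref{profile} we obtain
\begin{align}
&\tv_t=\tu_{1y},\qquad \tu_t+\tp_ye_1=\Sigma_y-\bar u_t,\label{equ}\\
&\tfrac32\tth_t=-p\tu_{1y}-\tp\,\Theta_t+\tq_y+\Sigma\cdot u_y,\label{eqth}\\
&\tp_t+\frac5{3\Theta}\tu_{1y}=\frac2{3\Theta}\tq_y+O(\beta d),\label{eqp}\\
&z_t=\tfrac25p^{-2/5}(\tq_y+\Sigma\cdot u_y)+(p^{-2/5}-1)\Theta_t=\tfrac25\tq_y+O(\beta d).\label{eqz}
\end{align}
The next lemma identifies the Navier--Stokes part of the fluxes. Put $\nu_i=\mu_i\Theta^{3/2}$.

\begin{lemma}\label{flux}
There is $Y(t,y)\in\R^4$, with $|Y|\lesssim|g|_{10}$ and $|\partial_y^jY|\lesssim|D^jg|_{10}+\beta d$ for $j=1,2$, such that
\begin{align}
\Sigma_i&=\nu_i\tu_{iy}+Y_{it}+O(\delta_{1i}\omega^2+d_1+\beta d),\label{f1}\\
\tq&=\tfrac52(\bar a\tth)_y+Y_{4t}+O(\omega|\tp|+d_1+\beta d),\label{f2}\\
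\bq_y&=\Theta^{3/2}\mathsf K(\tu,\tth)_{yy}+Y_{ty}+O(|D^2g|_{10}+\beta d).\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Let $B_i=v\theta^{5/2}\Gamma_i(\bc)$ for $i\le3$, and $B_4=v\theta^3\Gamma_4(\bc)$. By Lemma \ref{growth}, the functions $\partial_U^2B$, $\jx\partial_U^jB$, $\nabla_\xi\partial_U^jB$ and $\nabla_\xi^2\partial_U^jB$, $j\le1$, are bounded by $C\jx^8$. Since $\int\jx^8|f|d\xi\lesssim|f|_{10}$, this and \eqref{Q3} control all the integrals below.

By \eqref{scaling} and the symmetry of $L_M$ in $L^2(M^{-1}d\xi)$, we have $\mathbf q[h]=\int BL_Mh\,d\xi$ for $h\in C_c^\infty$, and hence for $h=G$ by density. Also $\int BP_0h\,d\xi=0$. Testing \eqref{micro} with $B$ gives
\begin{equation}\label{exactflux}
\mathbf q=v^{-1}\theta^{5/2}\mathsf K(u,\theta)_y+Y_t+Z,\qquad Y=\int Bg\,d\xi,
\end{equation}
where
$$
Z=\int B\big\{(\xi_1-u_1)Dg+\cT\bG-Q(G,G)\big\}d\xi-\int B_tg\,d\xi .
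$$
Lemma \ref{pointwise} gives the bounds on $Y$, the bound $|Z_y|\lesssim|D^2g|_{10}+\beta d$, and
$$
Z=\int B\big\{(\xi_1-u_1)D\bG-Q(\bG,\bG)\big\}d\xi+O(d_1+\beta d).
$$
The last integral is $O(\omega^2+\beta d)$. Since $\bG$ is odd in $\bc_1$, the expression in braces is even in $\bc_1$ up to a term $O(\omega|u_y|)$. The functions $B_2,B_3,B_4$ are odd in $\bc_1$. Hence $Z_i=O(\delta_{1i}\omega^2+d_1+\beta d)$ for $i=1,\dots,4$.

It remains to expand the first term of \eqref{exactflux}. For $\Sigma$ use $\bar u_{iy}=O(\delta_{1i}\omega^2)$. For $\tq$ use
$$
\tfrac25\kappa_0v^{-1}\theta^{5/2}\theta_y-\bar u_1=\tp\,a(\theta)\theta_y+\partial_y\int_\Theta^\theta a(r)\,dr .
$$
The right side is $(\bar a\tth)_y+O(\omega|\tp|+\beta d)$. Its $y$-derivative is $\bar a\tth_{yy}+O(\beta d)$ by Lemma \ref{pointwise}.
\end{proof}

Time derivatives in the fluxes are removed by the identity
\begin{equation}\label{ibp}
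-\int\Xi_yX_t=\ddt\int\Xi X_y-\int\Xi_tX_y .
\end{equation}
By mollification it holds if $\Xi,X\in C_tH^1$ and $\Xi_t,X_t\in L^2_tL^2$. This covers its uses below, since $\tU,Y\in C_tH^2$, while $\tU_t,Y_t\in L^\infty_tH^1$ by \eqref{fluid} and \eqref{exactflux}.

\subsection{Lower order energy estimates}
Let
$$
\cR=\|d\|\big(\|\omega\tp\|+\|d_1\|+\tau^{-3/4}+\beta\|d\|\big),\qquad \cS=\beta^2\big(\|\tU\|^2+\|d\|^2\big).
$$

\begin{lemma}\label{low}
There is a functional $I_0(t)$ such that
\begin{gather*}
\ddt I_0+c\|(\tU_y,\omega z)\|^2\le C\cR,\\
c\|\tU\|^2-C(\cE_l^h+\cS)\le I_0\le C(\cE_l+\cS).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{The thermal part.} Let $\varrho$ be the weight in Lemma \ref{thermal}. Multiply the exact form of \eqref{eqz} by $\varrho z$. We have $(\varrho z)_y=O(d)$ and $(p^{-2/5}\varrho z)_y=(\varrho z)_y+O(\beta d)$. The terms containing $\Sigma\cdot u_y$ and $\Theta_t$ contribute $O(\beta\|d\|^2+\|\omega z\|\|\omega\tp\|)$. Thus
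\begin{equation}\label{z1}
\frac12\ddt\int\varrho z^2=\frac12\int\varrho_tz^2-\frac25\int(\varrho z)_y\tq+O(\cR).
\end{equation}
Since $\tth=(\Theta+z)p^{2/5}-\Theta$, formula \eqref{f2} becomes
\begin{equation}\label{qsplit}
\tfrac25\tq=(\bar az)_y+\tfrac25\bar a\Theta\tp_y+\tfrac25Y_{4t}+O(\omega|\tp|+d_1+\beta d).
\end{equation}
By \eqref{equ} and \eqref{p3}, $\tp_y=-\tu_{1t}+O(d_1+\beta d)$. With $X=\frac25(Y_4-\bar a\Theta\tu_1)$ we therefore have
$$
\tfrac25\tq=(\bar az)_y+X_t+O(\omega|\tp|+d_1+\beta d).
$$
Insert this in \eqref{z1} and apply \eqref{ibp}, noting that $X_y=O(d)$ and $(\varrho z)_t=O(d_1+\beta d)$. Lemma \ref{thermal} gives
\begin{equation}\label{z2}
\ddt\int\varrho\big(\tfrac12z^2-zX_y\big)+c\|(z_y,\omega z)\|^2\le C\cR .
\end{equation}

\emph{The acoustic part.} Let
$$
\eta=\tfrac12|\tu|^2+\tfrac32\theta+v-\tfrac52\vartheta
=\tfrac12|\tu|^2+\vartheta\big(\tfrac32p^{2/5}+p^{-3/5}-\tfrac52\big)\approx|\tu|^2+\tp^{\,2}.
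$$
Equations \eqref{fluid}, \eqref{pz} and \eqref{equ} give the exact identity
\begin{align*}
\eta_t+(\tp\,\tu_1)_y={}&\tu\cdot(\Sigma_y-\bar u_t)+(1-p^{-2/5})(\tq_y+\Sigma\cdot u_y)\\
&+\big\{\tfrac52(1-p^{-2/5})-\tp\big\}\Theta_t .
\end{align*}
The last term is $O(\omega^2\tp^{\,2})$, and $\tu\cdot\bar u_t=O(\omega^3|\tu_1|)$. Hence
$$
\ddt\int\eta=-\int\big(\tu_y\cdot\Sigma+\tfrac25\tp_y\tq\big)+O(\cR).
$$
We use \eqref{f1} and \eqref{qsplit}, and then \eqref{ibp} with $(\tu,\tp)_t=O(d)$. The result is
\begin{equation}\label{ac}
\ddt\int\big\{\eta-(\tu,\tfrac25\tp)\cdot Y_y\big\}+c\|(\tu_y,\tp_y)\|^2\le C\|(z_y,\omega z)\|^2+C\cR .
\end{equation}

Add a large multiple of \eqref{z2} to \eqref{ac}, and call the resulting functional $I_0$. The differential inequality follows from $|\tU_y|\lesssim|(z_y,\tu_y,\tp_y)|+\omega|(z,\tp)|$ and $\|\omega\tp\|^2\le\cR$. The cross terms in $I_0$ are at most
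$$
C\|\tU\|\big(\|\tU_y\|+\|d_1\|+\|\omega\tu_1\|+\beta\|d\|\big)\le C\|\tU\|(\cE_l^h+\cS)^{1/2},
$$
which gives the two-sided bound.
\end{proof}

The coefficient of $\|\omega\tp\|$ in $\cR$ is not small. This term is handled with the multiplier $\chi$ of Lemma \ref{multiplier}, which satisfies $0<\chi\le\tau^{-1/2}$.

\begin{lemma}\label{sound}
One has
$$
\ddt\int\chi\tp\,\tu_1+c\|\omega(\tp,\tu_1)\|^2\le C\big(\tau^{-1/8}+\|\tU\|^2\big)\|d\|^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{equ} and \eqref{eqp},
\begin{align*}
\ddt\int\chi\tp\,\tu_1={}&\frac12\int\Big\{\chi_y\tp^{\,2}+\frac53\Big(\frac\chi\Theta\Big)_y\tu_1^2\Big\}+\int\chi_t\tp\,\tu_1\\
&-\int\Big\{(\chi\tp)_y\Sigma_1+\frac23\Big(\frac{\chi\tu_1}\Theta\Big)_y\tq\Big\}+O\big(\tau^{-1/2}\beta\|\tU\|\|d\|\big).
\end{align*}
The first term is at most $-c\|\omega(\tp,\tu_1)\|^2$. The second is $O(\tau^{-3/2}\|\tU\|^2)=O(\|\tU\|^2\|d\|^2)$, and the third is $O(\tau^{-1/2}\|d\|^2)$. For the last one, \eqref{sizes} gives $\tau^{-1}\beta^2\lesssim\tau^{-2}+\tau^{-1}\|d\|\lesssim\tau^{-1/4}\|d\|^2$.
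\end{proof}

\subsection{High order energy estimates}
Let
$$
\cR^h=\|d_1\|\big(\|D^2g\|_{10}+\beta\|d\|\big)+\beta^2\|d\|^2 .
$$

\begin{lemma}\label{high}
There is a functional $I_1(t)$ such that
\begin{gather*}
\ddt I_1+c\|\tU_{yy}\|^2\le C\cR^h,\\
c\|\tU_y\|^2-C\big(\|\tU_{yy}\|^2+\|D^2g\|_{10}^2+\cS\big)\le I_1\le C(\cE_l^h+\cS).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{p5},
\begin{equation}\label{second}
\Theta\tp_{yy}=\tth_{yy}-\tv_{yy}+O(\beta d),\qquad z_{yy}+\tfrac25\Theta\tp_{yy}=\tth_{yy}+O(\beta d).
\end{equation}
Put $I=\frac12\int\big(\frac35\tp_y^{\,2}+\Theta^{-1}|\tu_y|^2+\frac52\Theta^{-2}z_y^2\big)$. As $|\Theta_t|\lesssim\beta^2$,
$$
\ddt I=-\int\Big\{\tfrac35\tp_{yy}\tp_t+(\Theta^{-1}\tu_y)_y\cdot\tu_t+\tfrac52(\Theta^{-2}z_y)_yz_t\Big\}+O(\cR^h).
$$
Substitute \eqref{equ}, \eqref{eqp} and \eqref{eqz}. The hyperbolic terms add up to $\int(\Theta^{-1}\tu_{1y}\tp_y)_y=0$. With $\Xi=(\Theta^{-1}\tu_y,\Theta^{-2}\tth_y)$, it follows from \eqref{second} and \eqref{p3} that
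$$
\ddt I=-\int\Xi_y\cdot\bq_y+O(\cR^h).
$$
Differentiating \eqref{equ} and \eqref{eqth} in $y$ shows that $\Xi_t=O(d_1+\beta d)$. Thus \eqref{f3} and \eqref{ibp} imply
\begin{equation}\label{h1}
\ddt\Big(I-\int\Xi\cdot Y_{yy}\Big)+c\|(\tu_{yy},\tth_{yy})\|^2\le C\cR^h .
\end{equation}
The volume is recovered by the usual cross term. By \eqref{equ}, \eqref{p3} and \eqref{second},
\begin{align*}
-\ddt\int\tu_{1y}\tv_{yy}&=\int\tp_{yy}\tv_{yy}+\|\tu_{1yy}\|^2+O(\cR^h)\\
&\le-c\|\tv_{yy}\|^2+C\|(\tu_{yy},\tth_{yy})\|^2+C\cR^h .
\end{align*}
Adding a small multiple of this to \eqref{h1} defines $I_1$ and proves the differential inequality. The bounds on $I_1$ follow from Cauchy's inequality and $I+\|\omega\tU\|^2\approx\|\tU_y\|^2+\|\omega\tU\|^2$, since $\|\omega\tU\|^2\le\cS$.
\end{proof}

\section{Weighted energy estimates}\label{s4}

\subsection{The basic inequality}
For $12\le n\le k$ and the weight \eqref{weight}, put
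$$
\cN_{n,s}(h)=\iint w_{n,s}h^2v\,d\xi\,dy,\qquad\text{so that}\qquad c\|h\|_n^2\le\cN_{n,s}(h)\le Cs^{-1}\|h\|_n^2 .
$$
Sources are measured in the dual norm $|\cdot|_{-,n}$ defined in \eqref{dual}, whose $L^2_y$ norm is written $\|\cdot\|_{-,n}$. Suppose that
\begin{equation}\label{model}
\cT h=L_Mh+Q(G,h)+S .
\end{equation}
By \eqref{p1}, $\cT w_{n,s}=-w_{n,s}^2\cT M$ is bounded by $C_s\beta$. Multiply \eqref{model} by $w_{n,s}hv$ and use \eqref{commute}, Lemma \ref{key} and \eqref{Q2}. The source contributes at most $s\|h\|_{\sigma,n}^2+C_s\|S\|_{-,n}^2$. We obtain
\begin{equation}\label{basic}
\ddt\cN_{n,s}(h)+c\|P_1h\|_{\sigma,n}^2\le(Cs+C_s\beta)\|h\|_{\sigma,n}^2+C_s\|S\|_{-,n}^2,
\end{equation}
where $c$ and $C$ do not depend on $s$. The regularization in the proof of Lemma \ref{local} justifies this computation at our level of regularity.

Fix a small $s=s_0$ and write $\cN_n=\cN_{n,s_0}$. For microscopic $h$ and small $\varepsilon_0$, \eqref{basic} becomes
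\begin{equation}\label{basic0}
\ddt\cN_n(h)+c\|h\|_{\sigma,n}^2\le C\|S\|_{-,n}^2 .
\end{equation}

\subsection{Spatial derivative estimates}
By \eqref{scaling} and \eqref{micro}, $g$ solves \eqref{model} with the source
$$
S_0=-M\Big\{\sum_{i=1}^3\psi_iDu_i+\theta^{-1/2}\psi_4D\tth\Big\}+P_0(\xi_1DG)-\cT\bG+Q(G,\bG).
$$
Lemma \ref{pointwise} and \eqref{Q1} give
$$
|S_0|_{-,l}\lesssim|\tU_y|+\omega^2+d_1+\beta d,\qquad |DS_0|_{-,l-1}\lesssim|\tU_{yy}|+|D^2g|_{10}+\beta d .
$$
By \eqref{commute}, $Dg$ solves \eqref{model} with the source $DS_0+Q(DF,g)+Q(g,DM)$. By \eqref{Q1}, the last two terms are bounded in $|\cdot|_{-,l-1}$ by $C\beta|g|_{\sigma,l}$. This is the reason for lowering the weight by one with each derivative. From \eqref{basic0} we get
\begin{align}
\ddt\cN_l(g)+c\|g\|_{\sigma,l}^2&\le C\|\tU_y\|^2+C\cR,\label{g0}\\
\ddt\cN_{l-1}(Dg)+c\|Dg\|_{\sigma,l-1}^2&\le C\big(\|\tU_{yy}\|^2+\|D^2g\|_{10}^2+\beta^2\cD_l\big).\label{g1}
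\end{align}

At second order we estimate
$$
h=D^2(F-\bM)=D^2G+H,\qquad H=D^2(M-\bM).
$$
Apply \eqref{p5} to $U\mapsto M_U$, and use $D^2=v^{-2}\partial_y^2-v^{-3}v_y\partial_y$ and \eqref{p4}. This gives
\begin{equation}\label{hsplit}
H=v^{-2}\tU_{yy}\cdot\partial_UM+O(\beta d),\qquad h=D^2g+v^{-2}\tU_{yy}\cdot\partial_UM+O(\beta d).
\end{equation}
The five components of $\partial_UM$ form a basis of $\ker L_M$. Hence $P_1h=D^2g+O(\beta d)$, and
\begin{equation}\label{hsize}
\|h\|_{l-2}^2+\cS\approx\|D^2g\|_{l-2}^2+\|\tU_{yy}\|^2+\cS .
\end{equation}
Apply $D^2$ to $\cT F=Q(F,G)+Q(G,M)$. Then $h$ solves \eqref{model} with the source
\begin{align*}
S_2={}&2Q(DF,DG)+Q(D^2F,G)\\
&+2Q(DG,DM)+Q(G,D^2M)-L_MH-Q(G,H)-D^2\cT\bM .
\end{align*}
By Lemma \ref{pointwise}, \eqref{hsplit} and \eqref{Q1}, the second line is $O(\beta d)$ in $|\cdot|_{-,l-2}$. The first line is bounded in this norm by
$$
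C\beta\big(|Dg|_{\sigma,l-1}+d\big)+C|D^2F|_{10}\big(\omega+|g|_{\sigma,l-1}\big).
$$
Here $|D^2F|_{10}\lesssim\omega^2+d_1+\beta d$, which is $O(d)$ pointwise and $O(\beta)$ in $L^2_y$. Also $\sup_y|g|^2_{\sigma,l-1}\lesssim\cD_l$. Therefore $\|S_2\|_{-,l-2}^2\lesssim\beta^2\cD_l$. If $s$ is small, and $\varepsilon_0$ is so small that $C_s\beta\le s$, then \eqref{basic} and \eqref{hsplit} yield
\begin{equation}\label{g2}
\ddt\cN_{l-2,s}(h)+c\|D^2g\|_{\sigma,l-2}^2\le Cs\|\tU_{yy}\|^2+C_s\beta^2\cD_l .
\end{equation}

We now combine the estimates of both sections.

\begin{proposition}\label{energy}
Let \eqref{apriori} hold with $\varepsilon_0$ small, and let $l\in\{k,k-\frac32,k-3\}$. There are functionals $E_l^h$ and $E_l$ such that
\begin{align}
&\ddt E_l^h+c\cD_l^h\le C\beta^2\cD_l,&& c\cE_l^h-C\cS\le E_l^h\le C(\cE_l^h+\cS),\label{EH}\\
&\ddt E_l+c\cD_l\le C\tau^{-3/2},&& c\cE_l-C\tau^{-3/2}\le E_l\le C(\cE_l+\tau^{-3/2}).\label{EL}
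\end{align}
\end{proposition}

\begin{proof}
For a small fixed $\lambda>0$, Lemma \ref{high}, \eqref{g1} and Cauchy's inequality give
$$
\ddt\big(I_1+\lambda\cN_{l-1}(Dg)\big)+c\big(\|\tU_{yy}\|^2+\|Dg\|_{\sigma,l-1}^2\big)\le C\|D^2g\|_{10}^2+C\beta^2\cD_l .
$$
Set $E_l^h=I_1+\lambda\cN_{l-1}(Dg)+K\cN_{l-2,s}(h)$. First choose $K$ so large that the dissipation in \eqref{g2} absorbs $C\|D^2g\|_{10}^2$, and that \eqref{hsize} compensates for the negative second order terms in the lower bound for $I_1$. This choice does not depend on $s$. Then choose $s$ so small that $CKs\|\tU_{yy}\|^2$ is absorbed, and finally decrease $\varepsilon_0$. This proves \eqref{EH}.

In the same way, for a small fixed $\lambda'>0$, Lemma \ref{low}, \eqref{g0} and the definition of $d$ give
$$
\ddt\big(I_0+\lambda'\cN_l(g)\big)+c\big(\|d\|^2+\|g\|_{\sigma,l}^2\big)\le C\big(\|\omega(\tp,\tu_1)\|^2+\cD_l^h+\tau^{-3/2}\big).
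$$
Set
$$
E_l=I_0+\lambda'\cN_l(g)+K'\Big(\int\chi\tp\,\tu_1+E_l^h\Big).
$$
For large $K'$, Lemma \ref{sound} and \eqref{EH} absorb the first two terms on the right. They add an error at most $CK'\varepsilon_0\cD_l$, which is absorbed for small $\varepsilon_0$. The bounds on $E_l$ follow from those on $I_0$ and $E_l^h$, because $\cS+|\int\chi\tp\,\tu_1|\lesssim\varepsilon_0^2(\cE_l+\tau^{-3/2})$.
\end{proof}

\section{Global existence and large time behavior}\label{s5}

\subsection{Local existence}

\begin{lemma}\label{local}
There are $\varepsilon_1,t_*>0$, depending only on $k$ and $\Lambda$, with the following property. If $F_0\ge0$ and $\|F_0-\bM(0)\|_{\HH_k}+T^{-1/4}\le\varepsilon_1$, then \eqref{lag} has a unique solution on $[0,t_*]$, and $F\ge0$.
\end{lemma}

\begin{proof}
We work in the Eulerian variable, given initially by $x=\int_0^yv(0,y')dy'$. Since $v_y(0)$ is bounded in $H^1$, the norms $\HH_k,\DD_k$ in $x$ and in $y$ are equivalent. The function $M^\sharp(x)=\bM(0,y(x))$ satisfies $\partial_xM^\sharp=O(T^{-1/4})$ in $H^2_x$, with values in the Schwartz class. Let $\mathsf f$ lie in the ball of a small fixed radius $r$ in $C([0,t_*];\HH_k)$, and consider
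\begin{equation}\label{linear}
(\partial_t+\xi_1\partial_x)f=Q(M^\sharp+\mathsf f,f)+S .
\end{equation}
For $n\in\{k,k-1,k-2\}$ let $V_n$ have the norm $\|f\|_n+\|f\|_{\sigma,n}$. By Lemmas \ref{trilinear} and \ref{garding}, the form $-\iint Q(M^\sharp+\mathsf f,f_1)f_2\jx^{2n}d\xi dx$ is bounded on $V_n$. On the diagonal it is at least $c\|f\|_{\sigma,n}^2-C\|f\|_n^2$. Lions' theorem therefore gives a solution in $L^2_tV_n$ for data with finite norm $\|\cdot\|_n$ and $S\in L^2_tV_n'$.

Mollification in $x$ and a smooth radial cutoff in $\xi$ commute with $\partial_t+\xi_1\partial_x$, and they converge strongly to the identity on $V_n$ and $V_n'$. Applying them to \eqref{linear} shows that $f$ is continuous in time for $\|\cdot\|_n$ and satisfies the energy identity. The same argument applies to the negative part of a solution and to the weights \eqref{weight}.

Next take difference quotients in $x$. By \eqref{Q1}, the commutator terms in the equation for $\partial_x^jf$, $j=1,2$, are bounded in $\|\cdot\|_{-,k-j}$ by $C(r+T^{-1/4})\sum_{i<j}\|\partial_x^if\|_{\sigma,k-i}$. Thus
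\begin{equation}\label{linest}
\ddt\|f\|_{\HH_k}^2+c\|f\|_{\DD_k}^2\le C\|f\|_{\HH_k}^2+C[S]^2,\qquad [S]:=\sum_{j=0}^2\|\partial_x^jS\|_{-,k-j}.
\end{equation}
Moreover, \eqref{Q1} and Sobolev embedding give
$$
[Q(f_1,M^\sharp+f_2)]\lesssim\|f_1\|_{\HH_k}\big(1+\|f_2\|_{\HH_k}+\|f_2\|_{\DD_k}\big).
$$
Take $S=Q(\mathsf f,M^\sharp)-\xi_1\partial_xM^\sharp$ and $f(0)=F_0-M^\sharp$. For $t_*\le1$ we get
$$
\sup_t\|f\|_{\HH_k}^2+\int_0^{t_*}\|f\|_{\DD_k}^2dt\le C(\varepsilon_1^2+t_*r^2).
$$
If $f,f'$ correspond to $\mathsf f,\mathsf f'$, then $f-f'$ solves \eqref{linear} with the source $Q(\mathsf f-\mathsf f',M^\sharp+f')$. So, for small $\varepsilon_1$ and $t_*$, the map $\mathsf f\mapsto f$ preserves the ball and has Lipschitz constant at most $C(t_*+\varepsilon_1^2)^{1/2}<1$. Its fixed point gives a solution $F=M^\sharp+f$ of \eqref{landau}. For any other solution $F'$, the difference $F-F'$ solves \eqref{linear} with $\mathsf f=f$ and $S=Q(F-F',F')$. It vanishes by \eqref{linest} and Gronwall's inequality.

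Where $F<0$ we have $M^\sharp\le|f|$, so $F_-=\min(F,0)$ belongs to $L^2_tV_{k-2}$. Testing \eqref{landau} with $\jx^{2(k-2)}F_-$ gives $\ddt\|F_-\|_{k-2}^2\le C\|F_-\|_{k-2}^2$. Hence $F\ge0$.

Finally, conservation of mass defines $y(t,x)$, with $y_x=1/v$, $y_{xx}\in C_tH^1$ and $|y(t,x)-y(0,x)|\le Ct$. By \eqref{gauss}, $M^\sharp-\bM\in C_t\HH_k\cap L^2_t\DD_k$. Changing variables gives the assertion for \eqref{lag}.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
The state $U$ is a smooth function of five moments of $F$, and these are controlled by $|\cdot|_4$. Since $F-\bM=(M-\bM)+\bG+g$, we have, as long as these quantities are small,
\begin{equation}\label{equiv}
\cE_k+\tau^{-1/2}\approx\|F-\bM\|_{\HH_k}^2+\tau^{-1/2},\qquad \cE_k^h\lesssim\|F-\bM\|_{\HH_k}^2+\tau^{-3/2}.
\end{equation}
While \eqref{apriori} holds, integration of \eqref{EL} gives
\begin{equation}\label{global}
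\cE_k(t)+\int_0^t\cD_k\,dt'\le C(\varepsilon^2+T^{-1/2}).
\end{equation}
Fix $\varepsilon_0$ as in Proposition \ref{energy} and small compared with $\varepsilon_1$. Choose $\varepsilon_*$ and $T_*\ge\varepsilon_0^{-8}$ so that the right side of \eqref{global} is at most $\varepsilon_0^2/2$. Then \eqref{apriori} persists by continuity. Restarting at time $t_0$ amounts to replacing $T$ by $T+t_0$, so Lemma \ref{local} extends the solution to all times. The first part of \eqref{resa} follows from \eqref{equiv} and \eqref{global}.

By \eqref{p1}, $\|\tU\|_{L^\infty}$ is bounded and Lipschitz in time. Its fourth power is at most $C\|\tU_y\|^2$, which is integrable. Hence $\|\tU\|_{L^\infty}\to0$. The nonnegative function $\cN_{k-3}(g)\lesssim\cD_k$ is integrable, and its derivative is at most $C\cD_k$ by \eqref{g0}. So it also tends to zero, and
$$
\sup_y|g|_{k-3}^2\lesssim\|g\|_{k-3}\|Dg\|_{k-3}\to0 .
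$$
Since $\bG=O(\tau^{-1/2})$, this proves \eqref{resa}.\qed

\subsection{Proof of Theorem \ref{main}(b)}
We may enlarge $T_*$ in the course of the proof.

\medskip\noindent\emph{Step 1. Anti-derivatives.}
Put $e=\tth+\frac13|u|^2$ and define $W=(W_0,\dots,W_4)$ by
$$
W_0=\tfrac35e+\tfrac25\tv,\qquad W_i=\tu_i\quad(i=1,2,3),\qquad W_4=e-\tv .
$$
Then $e=W_0+\frac25W_4$ and $\tp=W_4/\Theta+O(|\tU|^2+\omega^2)$. Let $\hat q=\tq+u\cdot\Sigma-\tp\,u_1$. By \eqref{fluid} and $\bar u_{1t}=(\bar a\Theta_t)_y$, we have $W_t=\mathcal F_y$, where
$$
\mathcal F=\big(\tfrac25\hat q,\ \Sigma_1-\tp-\bar a\Theta_t,\ \Sigma_2,\ \Sigma_3,\ \tfrac23\hat q-\tfrac53W_1\big).
$$
The hyperbolic part of this system has the matrix $\mathbb A(\Theta)$ given by
$$
\mathbb A(\Theta)W=(0,W_4/\Theta,0,0,\tfrac53W_1).
$$

Let $\mathbf m=\int W(0)$. From \eqref{localized} and $|\bar u|^2\lesssim\omega^2$ we get $|\mathbf m|\lesssim T^{-1/2}$ and $\|yW(0)\|\lesssim1$. Hardy's inequality on each half-line gives
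\begin{equation}\label{hardy}
\Big\|\int_{-\infty}^yW(0,y')dy'-\mathbf m1_{y>0}\Big\|\lesssim1 .
\end{equation}
Let $\lambda_0=0$ and $\lambda_\pm=\pm(5/(3\theta_\pm))^{1/2}$. Decompose $\mathbf m=\mathbf m_-+\mathbf m_0+\mathbf m_+$, where $\mathbf m_\pm$ is a multiple of $(0,\lambda_\pm,0,0,\frac53)$ and the components $1$ and $4$ of $\mathbf m_0$ vanish. Thus $\mathbb A(\theta_\pm)\mathbf m_\pm=\lambda_\pm\mathbf m_\pm$ and $\mathbb A(\Theta)\mathbf m_0=0$. Fix a smooth function $\mathsf H$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and put
$$
\cC=\sum_{j\in\{-,0,+\}}\mathbf m_j\,\mathsf H\Big(\frac{y-\lambda_j\tau}{\sqrt\tau}\Big).
$$
By \eqref{gauss}, $\Theta-\theta_\pm=O(e^{-c\tau})$ where $|y-\lambda_\pm\tau|\le\sqrt\tau$. Therefore
\begin{equation}\label{corrector}
\tau^{-1/2}\|\cC_y\|+\|\cC_{yy}\|+\|\cC_t+\mathbb A(\Theta)\cC_y\|\lesssim T^{-1/2}\tau^{-3/4}.
\end{equation}
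With $\hat Y=(\frac25Y_4,Y_1,Y_2,Y_3,\frac23Y_4)$, define
$$
\Phi=\int_{-\infty}^yW(0,y')dy'+\int_0^t\mathcal F\,dt'-\cC-\hat Y,\qquad \Phi_*=\Phi_0+\tfrac25\Phi_4 .
$$
Then $\Phi\in C_tH^2$ and $\Phi_y=W-\cC_y-\hat Y_y$. Since $\|\cC(0)-\mathbf m1_{y>0}\|\lesssim|\mathbf m|T^{1/2}$, \eqref{hardy} gives $\|\Phi(0)\|\le C$. By Lemma \ref{flux},
\begin{equation}\label{anti}
\begin{cases}
\Phi_{0t}=(\bar a\Phi_{*y})_y+r_0,\\
\Phi_{1t}+\Theta^{-1}\Phi_{4y}=\nu_1\Phi_{1yy}+r_1+O(\omega^2),\\
\Phi_{it}=\nu_i\Phi_{iyy}+r_i,\qquad i=2,3,\\
\Phi_{4t}+\frac53\Phi_{1y}=\frac53(\bar a\Phi_{*y})_y+r_4,
\end{cases}
\end{equation}
where $|r_j|\lesssim|\tU|^2+\hat r$ and
$$
\hat r=\omega|\tp|+d_1+\beta d+\omega|\cC_y|+|\cC_{yy}|+|\cC_t+\mathbb A(\Theta)\cC_y| .
$$
Here we also used $|u\cdot\Sigma|+|(\bar a|u|^2)_y|\lesssim\beta d+|\tU|^2$. It is important that the source $O(\omega^2)$, whose coefficient is not small, occurs only in an acoustic equation.

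Let $\eta_0\in(0,1)$ be a small constant, to be fixed independently of $T$. Suppose that
\begin{equation}\label{boot}
\|\Phi(t)\|^2+\int_0^t\|\tU\|^2dt'\le\eta_0\tau^{1/2}\qquad(0\le t\le t_1).
\end{equation}
For large $T$ this holds strictly at $t=0$. We shall improve it on $[0,t_1]$, with constants independent of $\eta_0$ and $t_1$. Under a time integral, $\tau$ stands for $T+t'$.

\medskip\noindent\emph{Step 2. Decay under \eqref{boot}.}
By \eqref{localized} and \eqref{equiv}, $\cE_k(0)\lesssim T^{-1/2}$ and $\cE_k^h(0)\lesssim T^{-3/2}$. Moreover,
$$
\cE_{k-3/2}\lesssim\|\tU\|^2+\cD_k,\qquad \cE^h_{k-3}\lesssim\cD_{k-3/2}.
$$
Multiply \eqref{EL}, with $l=k-\frac32$, by $\tau$ and integrate. By \eqref{global} and \eqref{boot},
\begin{equation}\label{dec1}
\tau\cE_{k-3/2}+\int_0^t\tau\cD_{k-3/2}\,dt'\lesssim\tau^{1/2}.
\end{equation}
Let $b=\sup_{[0,t_1]}\tau\beta^2$, so that $1\le b<\infty$ and $\cS\lesssim b\tau^{-3/2}$. Multiply \eqref{EH}, with $l=k-3$, by $\tau^2$. Using \eqref{dec1} we find
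$$
\tau^2\cE^h_{k-3}+\int_0^t\tau^2\cD^h_{k-3}\,dt'\lesssim b\tau^{1/2}+\int_0^t\tau\big(b\cD_{k-3/2}+\cS\big)dt'\lesssim b\tau^{1/2}.
$$
Now \eqref{sizes} gives $b\lesssim1+b^{1/2}$, so $b\le C$. Thus
\begin{equation}\label{dec2}
\beta\lesssim\tau^{-1/2},\qquad \tau^2\cE^h_{k-3}+\int_0^t\tau^2\cD^h_{k-3}\,dt'\lesssim\tau^{1/2}.
\end{equation}
Multiply the inequality of Lemma \ref{sound} by $\tau$. Since $\|\tU\|^2\lesssim\tau^{-1/2}$ and $|\int\chi\tp\,\tu_1|\lesssim\tau^{-1}$, we get $\int_0^t\tau\|\omega\tp\|^2dt'\lesssim T^{-1/8}\tau^{1/2}$. Together with \eqref{corrector}, \eqref{dec1} and \eqref{dec2}, this gives
\begin{equation}\label{rhat}
\int_0^t\tau\|\hat r\|^2dt'\lesssim T^{-1/8}\tau^{1/2}.
\end{equation}
We also record that $\|\Phi_y\|\lesssim\tau^{-1/4}$. By \eqref{boot}, \eqref{corrector} and $\tau^{-3/4}\lesssim\|d\|$,
\begin{equation}\label{compare}
\|\Phi\|_{L^\infty}\lesssim\eta_0^{1/4},\qquad \|\tU\|^2\lesssim\|\Phi_y\|^2+T^{-1}\tau\|d\|^2 .
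\end{equation}

\medskip\noindent\emph{Step 3. The anti-derivative energy.}
Let
$$
J=\frac12\int\Big\{\Phi_0^2+\frac25\Theta\Phi_1^2+\Theta^{-3/2}(\Phi_2^2+\Phi_3^2)+\frac6{25}\Phi_4^2\Big\}\approx\|\Phi\|^2 .
$$
When $J$ is differentiated along \eqref{anti}, the hyperbolic terms cancel. The heat conduction terms add up to $\int\Phi_*(\bar a\Phi_{*y})_y$. For $i=2,3$ the coefficient $\Theta^{-3/2}\nu_i$ is constant, and Lemma \ref{positive} gives
$$
(\Theta^{-3/2})_t=\frac{3\zeta\Theta'}{4\tau\Theta}\,\Theta^{-3/2}\le\frac3{10\tau}\Theta^{-3/2}.
$$
All other derivatives of coefficients produce terms $O(\omega^2\Phi_1^2+\omega|\Phi_1\Phi_{1y}|)$. We use \eqref{compare} and $C\|\Phi\|\|\hat r\|\le\frac1{10\tau}J+C\tau\|\hat r\|^2$ to obtain
\begin{multline}\label{J1}
\ddt J+c\|\partial_y(\Phi_*,\Phi_1,\Phi_2,\Phi_3)\|^2\\
\le\frac2{5\tau}J+C\|\omega\Phi_1\|^2+C\tau^{-1/4}\|\omega\Phi_1\|+C\eta_0^{1/4}\|\tU\|^2+C\tau\|\hat r\|^2 .
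\end{multline}
By Step 2, $\||\tU|^2\|+\|\omega\Phi_y\|\lesssim\tau^{-3/4}$. So each right side in \eqref{anti} has $L^2$ norm $O(\|d\|)$. The equations for $\Phi_1$ and $\Phi_4$, Lemma \ref{multiplier} and \eqref{boot} then give
\begin{align}
\ddt\int\Phi_1\Phi_{4y}+c\|\Phi_{4y}\|^2&\le C\|\Phi_{1y}\|^2+C\|d\|^2,\label{J2}\\
\ddt\int\chi\Phi_1\Phi_4+c\|\omega\Phi_1\|^2&\le C\tau^{-3/2}\|\Phi\|^2+C\tau^{-1/2}\|\Phi\|\|d\|\le C\tau^{1/2}\|d\|^2.\label{J3}
\end{align}
For a small fixed $\lambda>0$ set
$$
\widetilde J=J+\lambda\int\Phi_1\Phi_{4y}+T^{1/4}\int\chi\Phi_1\Phi_4 .
$$
Then $|\widetilde J-J|\lesssim T^{1/4}\le T^{-1/4}\tau^{1/2}$. For large $T$, the dissipation $cT^{1/4}\|\omega\Phi_1\|^2$ absorbs the two terms in \eqref{J1} containing $\omega\Phi_1$. The cost is $CT^{-1/4}\tau^{-1/2}\lesssim T^{-1/4}\tau\|d\|^2$. Combine \eqref{J1}--\eqref{J3} with \eqref{compare}, and fix $\eta_0$ small. We obtain
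$$
\ddt\widetilde J+c\|\tU\|^2\le\frac2{5\tau}J+C\tau\|\hat r\|^2+CT^{-1/4}\tau\|d\|^2 .
$$
Let $j=\sup_{[0,t_1]}\tau^{-1/2}J$. Integrating, and using \eqref{dec1}, \eqref{rhat} and $J(0)\le C$, gives
$$
J(t)+c\int_0^t\|\tU\|^2dt'\le\Big(\frac45j+CT^{-1/8}\Big)\tau^{1/2}.
$$
It follows that $j\lesssim T^{-1/8}$, and that the left side of \eqref{boot} is at most $CT^{-1/8}\tau^{1/2}$. For large $T_*$ this improves \eqref{boot} by a factor $\frac12$. By continuity, \eqref{boot}, \eqref{dec1} and \eqref{dec2} hold for all $t\ge0$.

Consequently $\|\tU\|+\|g\|_{k-2}\lesssim\tau^{-1/4}$, $\|\tU\|_{L^\infty}\lesssim\tau^{-1/2}$, and
$$
\sup_y|g|_{k-3}^2\lesssim\|g\|_{k-2}\|Dg\|_{k-4}\lesssim\tau^{-1}.
$$
Since $\bG=O(\omega)$, this proves \eqref{resb}.\qed

\section{Appendix}\label{s6}

\subsection{Burnett functions}\label{burnett}
We use two known facts about the linearized operator. The first is the coercivity estimate \cite[Lemma 5 and Corollary 1]{Guo}, in the weaker form
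\begin{equation}\label{guo}
-\int\varphi L_M(M\varphi)\,d\xi\ge c\int\jx^{-3}\big(f^2+|\nabla f|^2\big)d\xi,\qquad f=M^{-1/2}P_1(M\varphi).
\end{equation}
By translation and scaling, it holds uniformly for $U$ in a compact set of states.

The second is \cite[Lemma 6.1]{DY}, restated as \cite[Lemma 6.2]{DYY}. Let $\psi$ be a polynomial such that $\sM\psi$ is microscopic. Then the microscopic solution of $L_\sM h=\sM\psi$ is smooth, and $h$ and each of its derivatives are bounded by a multiple of $\sM^{1-\epsilon}$ for every $\epsilon\in(0,1)$.

To pair $\Gamma_i$ with functions having polynomial tails, we need a sharper bound.

\begin{lemma}\label{growth}
For $i=1,\dots,4$ and $j=1,2,3$, one has $|\Gamma_i(\xi)|\lesssim\jx^6$ and $|\nabla^j\Gamma_i(\xi)|\lesssim\jx^{4+j}$.
\end{lemma}

\begin{proof}
Since $L_\sM$ commutes with orthogonal transformations, $\Gamma_i=\alpha(r)\mathcal Y(\xi/r)$. Here $r=|\xi|$, and $\mathcal Y$ is the spherical harmonic of degree $\ell\in\{1,2\}$ occurring in $\psi_i$. The equation for $\Gamma_i$ is
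$$
\sM^{-1}\nabla\cdot\big(\sM(\phi*\sM)\nabla\Gamma_i\big)=-\psi_i-\big(\phi*(\sM\Gamma_i)\big):(\xi\otimes\xi-I)-8\pi\sM\Gamma_i .
$$
As $\sM\Gamma_i$ is a Schwartz function, the right side and its gradient are $O(\jx^3)$. The matrix $\phi*\sM$ has trace $2|\cdot|^{-1}*\sM$ and radial eigenvalue $\sigma_1=2r^{-3}\int_{|\xi'|<r}\sM\,d\xi'$. Up to rapidly decreasing terms, therefore, $\sigma_1=2r^{-3}$ and the tangential eigenvalue is $\sigma_2=r^{-1}-r^{-3}$. Dividing by $\sigma_1$, we get for large $r$
$$
\alpha''-\gamma_1\alpha'-\gamma_0\alpha=\gamma,\qquad
\gamma_1=r-\frac2r-\frac{\sigma_1'}{\sigma_1},\qquad \gamma_0=\frac{\ell(\ell+1)\sigma_2}{r^2\sigma_1}>0 .
$$
Here $\gamma_1=r+O(r^{-1})$, the functions $\gamma_0,\gamma_0',\gamma_1'$ are bounded, and $\gamma,\gamma'=O(r^6)$.

For $r\ge r_0$ large, the operator on the left maps $r^6$ to a function at most $-r^6$, and $e^{r^2/4}$ to a negative function. We know that $\alpha,\alpha'=O(e^{r^2/8})$. The maximum principle gives $|\alpha|\le Kr^6+\epsilon e^{r^2/4}$ on $[r_0,\infty)$, for a fixed large $K$ and every $\epsilon>0$. Hence $\alpha=O(r^6)$, and so $\alpha''-\gamma_1\alpha'=O(r^6)$. Integrating from infinity with the integrating factor gives
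$$
|\alpha'(r)|\lesssim\int_r^\infty e^{-(\rho^2-r^2)/4}\rho^6\,d\rho\lesssim r^5 .
$$
The equation and its derivative now give $\alpha''=O(r^6)$ and $\alpha'''=O(r^7)$.
\end{proof}

\subsection{Estimates on the collision terms}
In this subsection $12\le n\le k$, and $U$ ranges over a compact set of states. Put
\begin{equation}\label{dual}
|S|_{-,n}=\sup\Big\{\int S\varphi\,d\xi:\ |\varphi|_{\sigma,-n}\le1\Big\}.
\end{equation}
The difference $w_{n,s}-s^{-1}\jx^{2n}$ is a Schwartz function. Thus both $w=w_{n,s}$ and $w=\jx^{2n}$ satisfy
\begin{equation}\label{wbounds}
w\le C_s\jx^{2n},\qquad|\nabla w|\le C_s\jx^{2n-1},\qquad |wh|_{\sigma,-n}\le C_s|h|_{\sigma,n}.
\end{equation}
It suffices to prove the estimates below for $h\in C_c^\infty$. Those quadratic in $h$ extend by density to $|h|_n+|h|_{\sigma,n}<\infty$. The first two lemmas are of the type found in \cite{CM}; we include proofs of the versions we need.

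\begin{lemma}\label{trilinear}
For $w=w_{n,s}$ or $w=\jx^{2n}$,
\begin{gather}
|Q(f,h)|_{-,n}\lesssim|f|_{10}\big(|h|_{\sigma,n}+|h|_{n-1/2}\big)\lesssim|f|_{10}|h|_{\sigma,n+1},\label{Q1}\\
\Big|\int Q(f,h)hw\,d\xi\Big|\le C_s|f|_{10}|h|_{\sigma,n}^2 .\label{Q2}
\end{gather}
If $|\nabla\varphi|+|\nabla^2\varphi|\lesssim\jx^8$, then
\begin{equation}\label{Q3}
\Big|\int Q(f,h)\varphi\,d\xi\Big|\lesssim|f|_{10}|h|_{10}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A_f=\phi*f$ and $b_f=\nabla\cdot A_f=-2(\xi|\xi|^{-3})*f$. Then $\nabla\cdot b_f=-8\pi f$, and
\begin{equation}\label{weak}
\int Q(f,h)\varphi\,d\xi=\int(hb_f-A_f\nabla h)\cdot\nabla\varphi\,d\xi=\int h\big(A_f:\nabla^2\varphi+2b_f\cdot\nabla\varphi\big)d\xi .
\end{equation}
For $X\in\R^3$ we have $\phi(\xi-\xi_*)X\cdot X=|(\xi-\xi_*)\times X|^2|\xi-\xi_*|^{-3}$. In the region $|\xi-\xi_*|\ge\jx/2$, this is at most $C\jx^{-3}(|\xi\times X|^2+|\xi_*|^2|X|^2)$. In the complementary region $\langle\xi_*\rangle\ge\jx/2$, and by Cauchy--Schwarz that region contributes $O(\jx^{-19/2}|f|_{10})$ to $A_{|f|}$. Hence
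\begin{equation}\label{Aupper}
A_{|f|}X\cdot X\lesssim|f|_{10}\jx^{-3}\big(|X|^2+|\xi\times X|^2\big).
\end{equation}
The same splitting and the Hardy--Littlewood--Sobolev inequality give
$$
|b_f|\lesssim\jx^{-2}|f|_{10}+\jx^{-10}I_f,\qquad I_f=|\cdot|^{-2}*\big(\langle\cdot\rangle^{10}|f|\big),\qquad\|I_f\|_{L^6}\lesssim|f|_{10}.
$$
Since $\phi\ge0$, \eqref{Aupper} implies $|\int A_f\nabla h\cdot\nabla\varphi\,d\xi|\lesssim|f|_{10}|h|_{\sigma,n}|\varphi|_{\sigma,-n}$. By Sobolev embedding, $\hat h=\jx^{n-3/2}h$ satisfies $\|\hat h\|_{L^r}\lesssim|h|_{\sigma,n}$ for $2\le r\le6$. Moreover,
$$
\int|hb_f\cdot\nabla\varphi|\,d\xi\lesssim\big(|f|_{10}|h|_{n-1/2}+\|I_f\|_{L^6}\|\hat h\|_{L^3}\big)|\varphi|_{\sigma,-n}.
$$
This proves \eqref{Q1}. For $\varphi=hw$, the drift term equals $\frac12\int h^2(b_f\cdot\nabla w+8\pi fw)d\xi$. By \eqref{wbounds}, it is bounded by $C_s|f|_{10}(\|\hat h\|_{L^2}^2+\|\hat h\|_{L^{12/5}}^2+\|\hat h\|_{L^4}^2)$. This proves \eqref{Q2}. Finally, \eqref{Q3} follows from the last form in \eqref{weak}, because $\jx^8h$ is bounded in $L^1\cap L^{6/5}$ by $C|h|_{10}$.
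\end{proof}

\begin{lemma}\label{garding}
There is $R>0$ such that
$$
-\int Q(M,h)h\jx^{2n}d\xi\ge c|h|_{\sigma,n}^2-C\int_{|\xi|\le R}h^2d\xi .
$$
The same inequality holds with $L_Mh$ in place of $Q(M,h)$.
\end{lemma}

\begin{proof}
Restricting the convolution to the unit ball gives
$$
A_MX\cdot X\ge c\jx^{-3}\int_{|\xi_*|\le1}|(\xi-\xi_*)\times X|^2d\xi_*\ge c\jx^{-3}\big(|X|^2+|\xi\times X|^2\big).
$$
Let $m=\jx^{-2n}$ and $h=m\varphi$. Integration by parts yields
$$
-\int Q(M,h)\varphi\,d\xi=\int mA_M\nabla\varphi\cdot\nabla\varphi\,d\xi-\frac12\int Q(M,m)\varphi^2d\xi .
$$
Since $Q(M,m)=A_M:\nabla^2m+8\pi Mm$,
$$
\frac{Q(M,m)}m=-\frac{2n\operatorname{tr}A_M}{\jx^2}+\frac{4n(n+1)A_M\xi\cdot\xi}{\jx^4}+8\pi M\le-c\jx^{-3}+C\jx^{-5}.
$$
As $|\varphi|_{\sigma,-n}\approx|h|_{\sigma,n}$, the first claim follows. By \eqref{Q1}, the term $Q(h,M)$ contributes at most $C|h|_{10}|h|_{\sigma,n}$. Since $n\ge12$, we have $|h|_{10}^2\le R^{-1}|h|_{\sigma,n}^2+C_R\int_{|\xi|\le R}h^2d\xi$. The second claim follows on enlarging $R$.
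\end{proof}

\begin{lemma}\label{key}
There are $c,C>0$, independent of $s\in(0,1]$, such that
$$
-\int(L_Mh)\,h\,w_{n,s}\,d\xi\ge c|P_1h|_{\sigma,n}^2-Cs|h|_{\sigma,n}^2 .
$$
\end{lemma}

\begin{proof}
Let $\varphi=w_{n,s}h$, $h_1=M\varphi$ and $h_2=s\jx^{-2n}\varphi$. Then $h=h_1+h_2$, and the left side equals
$$
-\int\varphi L_M(M\varphi)\,d\xi-\frac1s\int(L_Mh_2)h_2\jx^{2n}d\xi .
$$
Because $M^{1/2}$ decreases rapidly, \eqref{guo} bounds the first term below by $c|P_1h_1|_{\sigma,n}^2$. On $\{|\xi|\le R\}$ the Maxwellian is bounded below, so $|h_2|\le Cs|h|$ there. By Lemma \ref{garding}, the second term is therefore at least
$$
\frac cs|h_2|_{\sigma,n}^2-Cs\int_{|\xi|\le R}h^2d\xi .
$$
Finally, $P_1$ is bounded for $|\cdot|_{\sigma,n}$, so $|P_1h|_{\sigma,n}\le|P_1h_1|_{\sigma,n}+C|h_2|_{\sigma,n}$. Since $s\le1$, the lemma follows.
\end{proof}

\subsection{Technical lemmas for weighted macro estimates}

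\begin{lemma}\label{thermal}
There is a smooth $\varrho=\varrho(\zeta)$, with $\varrho\approx1$, $|\varrho_y|\lesssim\omega$ and $|\varrho_t|\lesssim\omega^2$, such that every $f\in H^1(\R)$ satisfies
$$
\int(\varrho f)_y(\bar af)_y-\frac12\int\varrho_tf^2\ge c\big(\|f_y\|^2+\|\omega f\|^2\big).
$$
\end{lemma}

\begin{proof}
Let $N$ be as in Lemma \ref{positive}. Put $\gamma=e^{-\zeta^2}$ and $\varrho=(1-\lambda\gamma)/N$, where $0<\lambda\le\frac12$. The pointwise bounds follow from \eqref{gauss}. Write $f=N\varphi$. Integrating by parts and using $N_t=(\bar aN)_{yy}$, we see that the left side equals
$$
\int(1-\lambda\gamma)\bar aN\varphi_y^2+\frac\lambda2\int H\varphi^2,\qquad H=(\gamma_t+\bar a\gamma_{yy})N .
$$
We have $|H|\lesssim\omega^2$. Although $H$ changes sign, its integral is positive, since
$$
\int H=\ddt\int\gamma N=\frac1{2\tau}\int\gamma N\ge c\tau^{-1/2}\ge c\|\omega\|^2 .
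$$
Furthermore,
$$
\|\omega(\varphi-\varphi(0))\|^2\le\|\varphi_y\|^2\int\omega^2|y|=\|\varphi_y\|^2 .
$$
Writing $\varphi=\varphi(0)+(\varphi-\varphi(0))$, we conclude that $\int H\varphi^2\ge c\|\omega\varphi\|^2-C\|\varphi_y\|^2$. Now fix $\lambda$ small and use $|f_y|+\omega|f|\lesssim|\varphi_y|+\omega|\varphi|$.
\end{proof}

\begin{lemma}\label{multiplier}
There is a smooth $\chi(t,y)$ such that
$$
0<\chi\le\tau^{-1/2},\qquad|\chi_t|\lesssim\tau^{-3/2},\qquad-\chi_y\approx\omega^2,\qquad-(\chi/\Theta)_y\approx\omega^2 .
$$
\end{lemma}

\begin{proof}
By \eqref{gauss}, there is $K=K(\Lambda)\ge1$ with $|\Theta'|/\Theta\le\frac K2(1+\zeta^2)^{-2}$. Take
$$
\chi=\tau^{-1/2}\exp\Big(-K\int_{-\infty}^\zeta\frac{dr}{(1+r^2)^2}\Big).
$$
Then $\chi\approx\tau^{-1/2}$, and the assertions follow by differentiation.
\end{proof}

\end{document}
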